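\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Kos}{{\sf Kostka}^{\mathbb Z}}
\newcommand{\wt}{{\sf wt}}

\begin{document}
\pagestyle{plain}
\title{The exact width bound for the Kostka semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Width Bound of Gao, Kiers, Orelowitz and Yong says that a Hilbert basis element $(\lambda,\mu)$ of the rank $r$ \emph{Kostka semigroup} has $\lambda_1\le r$. We replace $r$ by an explicit function $W(r,\mu_1)$ that is optimal for every $r$ and $\mu_1$: two positive integers are the first parts of a Hilbert basis element exactly when $\mu_1\le\lambda_1\le W(r,\mu_1)$. This solves the problem of \emph{initial pairs} studied by Burcroff. In particular, her sufficient conditions in the case $r=\lambda_1+1$ are also necessary.
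\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\lambda$ and $\mu$ be partitions of the same size, each with at most $r$ nonzero parts. The \emph{Kostka coefficient} $K_{\lambda,\mu}$ counts semistandard tableaux of shape $\lambda$ and content $\mu$. It is positive precisely when $\lambda$ \emph{dominates} $\mu$, meaning that
\[\lambda_1+\cdots+\lambda_t\ge\mu_1+\cdots+\mu_t\quad\text{for all $t$.}\]
Under coordinatewise addition such pairs form the \emph{Kostka semigroup} $\Kos_r$. Its \emph{Hilbert basis} consists of the nonzero elements that are not sums of two nonzero elements.

S.~Gao, J.~Kiers, G.~Orelowitz and A.~Yong \cite{GKOY} showed that recognizing a decomposable element is {\sf NP}-complete. They also proved the following restriction.

\begin{theorem}[Width Bound {\cite[Theorem~1.4]{GKOY}}]\label{thm:old}
Every Hilbert basis element $(\lambda,\mu)$ of $\Kos_r$ has $\lambda_1\le r$, and equality forces $\lambda$ and $\mu$ to be rectangles.
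\end{theorem}

J.~Kim \cite{Kim} strengthened this by showing that when $\lambda_1>r$, a decomposition can be made from the same set of columns of $\lambda$ and of $\mu$. The numerical bound was taken up by A.~Burcroff \cite{Burcroff}. She calls a pair of integers $n\ge m\ge1$ \emph{$r$-initial} if some Hilbert basis element of $\Kos_r$ has $(\lambda_1,\mu_1)=(n,m)$. By Theorem~\ref{thm:old}, $(n,m)$ is $n$-initial if and only if $\gcd(n,m)=1$. Burcroff proved that $(n,m)$ is $(n+1)$-initial whenever
\begin{equation}\label{eqn:burcroff}
\gcd(n,m)=1,\ \ \text{or}\ \ \gcd(n+1,m)=1,\ \ \text{or}\ \ \bigl(\gcd(n+1,m+1)=1\text{ and }n\le 2m\bigr).
\end{equation}
These conditions cover about $93.7\%$ of all pairs. We know of no earlier characterization of the $r$-initial pairs for any $r>n$.

\subsection{Results}
Fix positive integers $r$ and $m$. For coprime integers $N\ge y\ge1$, write $N=jy+h$ with $0\le h<y$, and put $l=m-y+1$. Define $W(r,m)$ to be the largest of the numbers
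\begin{align}
N-(y-m)j,&\qquad\text{where $y\ge m$ and $N\le r$;}\tag{I}\label{I}\\
N-j+l,&\qquad\text{where $2\le y<m$ and $N+h+l\le r$.}\tag{II}\label{II}
\end{align}
If there are no such numbers, set $W(r,m)=0$. Our main result determines all initial pairs.

\begin{theorem}[Exact Width Bound]\label{thm:main}
Every Hilbert basis element $(\lambda,\mu)$ of $\Kos_r$ satisfies
\[\lambda_1\le W(r,\mu_1).\]
Conversely, $(n,m)$ is $r$-initial whenever $m\le n\le W(r,m)$.
\end{theorem}

Note that $W(r,m)\le r$, with equality only if $\gcd(r,m)=1$.

\begin{example}
$W(15,6)=13$, $W(16,6)=14$ and $W(17,6)=17$. These values come from \eqref{I} with $(N,y)=(13,6)$, $(16,7)$ and $(17,6)$, respectively.
\end{example}

\begin{example}
The family \eqref{II} cannot be omitted. By the Chinese remainder theorem there are $m>p\ge2$ with $\gcd(p+e,m+i)>1$ for all $e,i\ge0$ with $e+i\le3$. Let $n=p+m$. Then \eqref{I} does not reach $n$ unless $r\ge n+4$. However, \eqref{II} with $(N,y)=(2p+1,p)$ reaches $n$ at $r=n+3$.
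\end{example}

\begin{corollary}
The pair $(n,m)$ is $(n+1)$-initial if and only if \eqref{eqn:burcroff} holds.
\end{corollary}
\begin{proof}
Let $r=n+1$. The numbers \eqref{II} are at most $r-j-h<n$. A number \eqref{I} is at least $n$ exactly when $y=m$ and $N\in\{n,n+1\}$, or when $y=m+1$, $N=n+1$ and $j=1$.
\end{proof}

\begin{corollary}
If $n\ge(k+1)(m+1)$, then $(n,m)$ is $(n+k)$-initial if and only if one of $n,n+1,\ldots,n+k$ is coprime to $m$. Hence there is no constant $k$ for which every pair $(n,m)$ is $(n+k)$-initial.
\end{corollary}
\begin{proof}
Let $r=n+k$. If \eqref{I} reaches $n$ with $i=y-m\ge1$, then $ij\le k$ and $n<(j+1)m+i\le(k+1)m+k$. If \eqref{II} reaches $n$, then $j+h\le k$ and $n\le(j-1)(y-1)+h+m\le km$. This leaves \eqref{I} with $y=m$. For the last sentence, use the Chinese remainder theorem.
\end{proof}

Our method belongs to zero-sum theory. We arrange the columns so that certain partial sums are distinct and lie in a short interval. This idea is due to J.-L.~Lambert \cite{Lambert}, and versions of it appear in \cite{DGS,Kim}. We then count the integers that the partial sums miss, using rearrangements of the kind familiar from \cite{BEN,SC}. B.~Girard and A.~Plagne \cite{GP} recently found the exact form of Lambert's bound for intervals of integers. Their answer is also governed by nearby coprime pairs, but we do not use it. Besides Theorem~\ref{thm:old}, we quote the Savchev--Chen--Yuan theorem (Theorem~\ref{thm:SC}) and Kanold's bound on Jacobsthal's function.

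\subsection{Organization}
Section~\ref{sec:2} translates the problem into one about multisets and proves the converse half of Theorem~\ref{thm:main}. Section~\ref{sec:3} introduces \emph{walks} and their \emph{holes}. Section~\ref{sec:4} attaches a dominant column length $y$ to a hypothetical counterexample and rules out $\mu_1\le y$. Section~\ref{sec:5} develops \emph{ledgers}, which are used in Section~\ref{sec:6} to rule out $\mu_1>y$. Appendix~\ref{sec:A} contains the elementary number theory showing that a counterexample has large parameters.

\section{Columns, and the constructions}\label{sec:2}

\subsection{Multisets of columns}
Unions and differences of multisets respect multiplicities. We write $x^s$ for $s$ copies of $x$, and $\Sigma S$ for the sum of $S$. For finite multisets $S,T$ of integers, let
\[c_{S,T}(t)=\sum_{b\in T}(b-t)_+-\sum_{a\in S}(a-t)_+,\qquad\text{where }x_+=\max(x,0).\]
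Write $S\preceq T$ if $|S|=|T|$, $\Sigma S=\Sigma T$ and $c_{S,T}\ge0$. This is the usual majorization order. Under the first two conditions, $c_{S,T}$ is unchanged if each $(x-t)_+$ is replaced by $(t-x)_+$. Relations $\preceq$ may be added, and common elements may be cancelled. The basic instance is
\begin{equation}\label{eqn:basic}
\{a,\,v+b-a\}\preceq\{v,b\}\quad\text{whenever $a$ lies between $v$ and $b$.}
\end{equation}
Say that $(S,T)$ \emph{splits} if $S=S_1\cup S_2$ and $T=T_1\cup T_2$, with $S_i\neq\emptyset$ and $S_i\preceq T_i$ for $i=1,2$.

Given nonzero $(\lambda,\mu)\in\Kos_r$, put
\[n=\lambda_1,\qquad m=\mu_1,\qquad p=n-m.\]
Let $A$ be the multiset of column lengths of $\lambda$. Let $B$ consist of the column lengths of $\mu$ together with $p$ zeros. Then $L:=\max B$ is at most $r$. For integers $t\ge0$ we have $c_{A,B}(t)=\sum_{i>t}(\mu_i-\lambda_i)$, so dominance says that $A\preceq B$. Adding partitions amounts to taking the union of their columns. Therefore $(\lambda,\mu)$ is in the Hilbert basis if and only if $(A,B)$ does not split.

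The next lemma is a variant of the step in Ryser's algorithm that underlies \cite{GKOY}.

\begin{lemma}\label{lem:ryser}
Let $S\preceq T$ and $a=\max S$. Suppose $b<a<b'$ with $b,b'\in T$, and that no element of $T$ lies strictly between $b$ and $a$. Then $S\setminus\{a\}\preceq(T\setminus\{b,b'\})\cup\{b+b'-a\}$.
\end{lemma}
\begin{proof}
The operation subtracts $\min(t-b,a-b,b'-a,b'-t)_+$ from $c=c_{S,T}$. For $t\ge a$ we have $c(t)\ge b'-t$. On $[b,a]$ the function $c$ is concave with integer slopes. So for $t\in[b,a]$, either all slopes on $[b,t]$ are at least $1$ and $c(t)\ge t-b$, or $c$ is nonincreasing on $[t,a]$ and $c(t)\ge c(a)\ge b'-a$.
\end{proof}

\subsection{Proof that the bound is attained}

\begin{lemma}\label{lem:lower}
If $(n,m)$ is $r$-initial and $n>m$, then $(n-1,m)$ is $r$-initial.
\end{lemma}
\begin{proof}
Take a witness $(A,B)$. Let $a=\min A$. Since $(A,B)$ does not split, $a\notin B$. Let $b$ be the least element of $B$ above $a$. Lemma~\ref{lem:ryser}, applied to $-A$ and $-B$, gives $A\setminus\{a\}\preceq(B\setminus\{0,b\})\cup\{b-a\}$. By \eqref{eqn:basic}, a splitting of this pair would give one of $(A,B)$.
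\end{proof}

\begin{proposition}\label{prop:attained}
If $m\le n\le W(r,m)$, then $(n,m)$ is $r$-initial.
\end{proposition}
\begin{proof}
Suppose first that $n\le n_0=N-ij$ as in \eqref{I}, where $i=y-m$. If $i\ge m$, then $n\le r-m$. In that case we may replace $(N,y)$ by $(N',m)$, where $N'\in[n,n+m-1]$ is coprime to $m$. So assume $i<m$, and let
\[A=y^{\,n_0-i}\cup(y-h)^i,\qquad B=0^{\,n_0-m}\cup N^m.\]
Both multisets have sum $mN$, and $A\preceq B$ because $B$ is supported on $\{0,N\}$. Modulo $N$ we have $y-h\equiv(j+1)y$, and $(n_0-i)+i(j+1)=N$. Hence a nonempty proper part of $A$ has sum congruent to $ty$ for some $0<t<N$. This is not divisible by $N$, so $(A,B)$ does not split.

Next suppose that $n\le n_0=N-j+l$ as in \eqref{II}. Let
\[A=y^{\,N-j}\cup(N+1)^l,\qquad B=0^{\,n_0-m}\cup N^{m-1}\cup\{N+h+l\}.\]
Both have sum $mN+h+l$. The function $c_{A,B}$ is concave on $[0,N]$ and on $[N,N+h+l]$. It vanishes at both ends and equals $h$ at $N$. Thus $A\preceq B$. In a splitting, the part without $N+h+l$ cannot contain $N+1$. Its share of $A$ is therefore $y^t$ with $0<t<N$ and $N\mid ty$, which is impossible.

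In both cases $(n_0,m)$ is $r$-initial. Now apply Lemma~\ref{lem:lower}.
\end{proof}

\section{Walks and holes}\label{sec:3}

From now on $(A,B)$ comes from a Hilbert basis element with $n\ge2$. Put
\[k=L-n.\]

\begin{definition}
A \emph{walk} starts at the \emph{value} $v_0=L$, which uses one copy of $L$ from $B$. A \emph{step} $(a,b)$ from the value $v$ uses an unused $a\in A$ and an unused $b\in B$, with $a$ strictly between $v$ and $b$. It leads to the value $v+b-a$. It is a \emph{down-step} if $b<a$, and an \emph{up-step} otherwise.

The \emph{state} after $s$ steps is $(A_s,B_s)$, where $A_s$ is the unused part of $A$, and $B_s$ is the unused part of $B$ together with the current value $v_s$. A walk with $n-1$ steps is \emph{complete}. Its last value equals the one leftover element of $A$.
\end{definition}

By \eqref{eqn:basic}, if consecutive steps lead from $v$ to $v'$ and use $S\subseteq A$ and $T\subseteq B$, then
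\begin{equation}\label{eqn:segment}
S\cup\{v'\}\preceq T\cup\{v\}.
\end{equation}

\begin{lemma}\label{lem:distinct}
\begin{enumerate}
\item No state of a walk splits. In particular, if $A_s\preceq B_s$ and $|A_s|\ge2$, then $A_s$ and $B_s$ are disjoint.
\item On a complete walk, every state satisfies $A_s\preceq B_s$, and the $n$ values are distinct elements of $[1,L]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a splitting of a state, replace $v_s$ by the used elements of $B$, and add the used elements of $A$ to the same part. By \eqref{eqn:segment} this splits $(A,B)$.

For (2), apply \eqref{eqn:segment} to the steps after time $s$ to get $A_s\preceq B_s$. If a value repeats, then the steps between its two occurrences give $S\preceq T$. The other steps form a complete walk for $(A\setminus S,B\setminus T)$, so $(A,B)$ splits.
\end{proof}

Thus a complete walk misses exactly $k$ integers of $[1,L]$. Call these its \emph{holes}. Most of our contradictions come from exhibiting $k+1$ holes.

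\begin{example}
The second construction in Proposition~\ref{prop:attained}, with $(N,y,m)=(5,2,3)$, gives $\lambda=(5,5,2,2,2,2)$ and $\mu=(3,3,3,3,3,1,1,1)$. Here $A=\{2,2,2,6,6\}$, $B=\{0,0,5,5,8\}$ and $k=3$. The steps $(6,5),(6,5),(2,0),(2,0)$ give the values $8,7,6,4,2$. The holes are $1,3,5$.
\end{example}

Two consecutive steps $(a,b),(a',b')$ of a complete walk are \emph{exchangeable} if each of $b,b'$ is either smaller than both of $a,a'$ or larger than both. We also regard the last step $(a,b)$ and the leftover element $a'$ as an exchangeable pair.

\begin{lemma}\label{lem:exchange}
\begin{enumerate}
\item A complete walk contains at most $k$ disjoint exchangeable pairs with $a\ne a'$.
\item Suppose a complete walk uses the elements of $A^*\subseteq A$ consecutively, with elements of $B$ outside $[\min A^*,\max A^*]$. (Here $A^*$ may include the leftover element.) Then this part of the walk can be rearranged to use $A^*$ in any order. Hence $A^*$ does not contain $k+1$ disjoint pairs of unequal elements.
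\end{enumerate}
\end{lemma}
\begin{proof}
Consider exchangeable steps starting from $v$. By symmetry assume $b<a$. Lemma~\ref{lem:distinct} gives $v\neq a'$. If $v>a'$, then $(a',b),(a,b')$ are steps, since $(v+b-a')-a=(v+b-a)-a'$. If $v<a'$, then $b'>a'$, and $(a',b'),(a,b)$ are steps. For the last step and the leftover $a'=v+b-a$, take the step $(a',b)$ instead.

In each case $a$ and $a'$ trade places. Only one value can change, and it does change if $a\ne a'$. Disjoint exchanges can be made independently. So by Lemma~\ref{lem:distinct}(2), the new values are distinct holes. This proves (1), and (2) follows by repeated exchanges.
\end{proof}

The \emph{descending walk} is defined as follows. Always take $a=\max A_s$. If $v_s>a$, use the largest unused $b<a$. Otherwise use the largest unused element of $B$.

\begin{lemma}\label{lem:descending}
The descending walk is complete, and it begins with a down-step. Suppose that step $s$ uses $a\in A$, and that the latest down-step among steps $1,\ldots,s$ uses $\beta\in B$. Then $v_0,\ldots,v_s>\beta$, and every unused element of $B$ smaller than $a$ is at most $\beta$.
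\end{lemma}
\begin{proof}
We use induction, adding the assertion $A_s\preceq B_s$. While $|A_s|\ge2$, Lemma~\ref{lem:distinct}(1) gives $\max A_s\notin B_s$ and $\min B_s<\max A_s<\max B_s$. So the next step exists. Lemma~\ref{lem:ryser} applies to a down-step by the choice of $b$. It applies to an up-step because the unused elements below $\max A_s$ are at most $\beta<v_s$. The other assertions are clearly preserved.
\end{proof}

\section{The dominant column length}\label{sec:4}

Suppose that the bound in Theorem~\ref{thm:main} fails. Since $W(r,m)$ is nondecreasing in $r$, we may take $r=L$. So for the rest of the paper we assume
\[n>W(L,m).\]
The following is proved in Appendix~\ref{sec:A}.

\begin{lemma}\label{lem:arith}
Let $d=\lceil(p-1)/m\rceil$. Then
\[1\le k\le2d,\qquad m\ge\max(6,3k),\qquad p\ge\max(6,2k^2+3k).\]
\end{lemma}

In particular, $p\ge6k$ and $p>k^2+4k$.

Let $\tau_0$ be the number of steps that the descending walk makes before it first uses a zero. Put $A'=A_{\tau_0}$ and $v=v_{\tau_0}$. Let $U$ be the multiset of unused nonzero elements of $B$ at that time, and let $m'=|U|+1\le m$. Then $|A'|=p+m'$, and $v$ and all elements of $U$ exceed $\max A'$.

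\begin{lemma}\label{lem:y}
There is an integer $y$ such that all but at most $k$ elements of $A'$ equal $y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exchange}(2), $A'$ has no $k+1$ disjoint pairs of unequal elements. Since $|A'|\ge2k+2$, this forces the conclusion.
\end{proof}

Write $A'=y^M\cup\{a_1,\ldots,a_e\}$ with $a_s\neq y$ and $e\le k$.

\begin{lemma}\label{lem:auto}
Let $S\subseteq A'$, and let $T$ be a nonempty multiset of positive integers with $\Sigma T=\Sigma S$. Suppose all but at most one element of $T$ exceed $\max A'$. Then $|T|\le|S|$ and $S\preceq T\cup0^{|S|-|T|}$.
\end{lemma}
\begin{proof}
For $i<|T|$, the $i$ largest elements of $T$ have sum at least $i\max A'$. Hence $|S|>|T|-1$, and the partial sums of $T$ in decreasing order dominate those of $S$.
\end{proof}

We now recall a theorem of S.~Savchev and F.~Chen \cite{SC} and P.~Yuan \cite{Yuan}.

\begin{theorem}\label{thm:SC}
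Let $u_1,\ldots,u_t$ be integers whose sum is divisible by $y$, while no nonempty proper subsum is. If $t\ge\lfloor y/2\rfloor+2$, then there are $g$ coprime to $y$ and positive integers $\kappa_1,\ldots,\kappa_t$ with $u_s\equiv\kappa_sg\pmod y$ and $\kappa_1+\cdots+\kappa_t=y$.
\end{theorem}

\begin{proposition}\label{prop:first}
$m>y$.
\end{proposition}
\begin{proof}
Suppose $m\le y$. Then $y\ge\max(6,3k)$ and $L\le p+y+k$. Let $b_1\le\cdots\le b_{m'}$ be the elements of $U\cup\{v\}$. We have
\[m'(p+y+k)\ge\sum_s b_s=\Sigma A'\ge y(p+m'-k).\]
Therefore $m'\ge y(p-k)/(p+k)\ge5y/7$. It follows that
\[m'\ge\lfloor y/2\rfloor+2,\qquad m'>k\ge e,\qquad 2m'-y\ge 3y/7>k.\]

Put $u_s=b_s-a_s$ for $s\le e$, and $u_s=b_s$ for $s>e$. These are positive integers with sum $My$. If a nonempty proper subsum were divisible by $y$, then Lemma~\ref{lem:auto} would split the state at time $\tau_0$. So Theorem~\ref{thm:SC} provides $g$ and the $\kappa_s$.

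Let $N$ be the largest integer with $N\le L$ and $N\equiv g\pmod y$. At least $2m'-y>e$ of the $\kappa_s$ equal $1$. So for some $s>e$ we have $b_s\equiv g$, and hence $y<b_s\le N$. Consequently $u_s<N$ for $s\le e$, while $u_s\le L<N+y$ for $s>e$. Write $u_s=\kappa_sN-t_sy$ and $j=\lfloor N/y\rfloor\geq 1$. Then
\[t_s\ge(\kappa_s-1)j+1\quad(s\le e),\qquad t_s\ge(\kappa_s-1)j\quad(s>e).\]
Summing gives $M=N-\sum_s t_s\le N-(y-m')j-e$. Since $M+e=p+m'$, we obtain
\[n=p+m\le N-(y-m')j+(m-m')\le N-(y-m)j.\]
The right side is a number of the form \eqref{I}. This contradicts $n>W(L,m)$.
\end{proof}

\section{Ledgers and tours}\label{sec:5}

\subsection{Definitions}
Call a pair of integers $(a,b)$ \emph{low} if $b<a\le y$, and \emph{high} if $y\le a<b$. Its \emph{weight} is $b-a$. The low pair $(y,0)$ is \emph{plain}, and the other low pairs are \emph{short}.

Consider a collection of low pairs, high pairs and pairs $(a,a)$, with total weight $0$. Let $S$ and $T$ be its first and second coordinates. Then
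\begin{equation}\label{eqn:balanced}
S\preceq T.
\end{equation}
Indeed, each pair has $(b-t)_+\ge(a-t)_+$ for $t\ge y$, and $(t-b)_+\ge(t-a)_+$ for $t\le y$.

\begin{definition}
A \emph{ledger} consists of a walk with $s$ steps and $v_s>y$, together with a matching of $A_s$ with $B_s$ into low and high pairs, at least $k+2$ of which are plain. The high pair containing the current value $v_s$ is \emph{marked}. We write $F=\{v_0,\ldots,v_s\}$. The numbers of plain, short and high pairs are denoted by $R$, $E$ and $q$.
\end{definition}

Fix a ledger. Its total weight is $0$, and short pairs have weights in $(-y,0)$. By \eqref{eqn:balanced} and Lemma~\ref{lem:distinct}(1),
\begin{equation}\label{eqn:minimal}
\text{no nonempty proper set of pairs has weight $0$.}
\end{equation}
In particular, two nonempty sets of pairs, one properly contained in the other, have different weights.

Order the high pairs so that the marked pair is first, and order the low pairs so that a plain pair is last. The resulting \emph{tour} lists all the pairs as follows. Start with the marked pair. Afterwards take the next low pair if the weight so far is at least $y$, and the next high pair otherwise. By \eqref{eqn:minimal}, the weight so far equals $y$ only when nothing but the last plain pair remains. Since the total weight is $0$, the required pair always exists.

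A tour completes the walk of the ledger. The marked pair $(a,v_s)$ contributes the step $(a,0)$, which takes the zero of the last plain pair. Every later pair except the last is itself a step. The new values are the weights of the nonempty proper prefixes of the tour. Each is less than $y+\wt(P)$, where $P$ is the last high pair of the prefix. By the holes of a tour we mean the holes of this complete walk.

\begin{lemma}\label{lem:offF}
Let $P=(a,b)$ be a high pair, and let $I$ be a set of pairs.
\begin{enumerate}
\item Suppose $P\notin I$ and $I\cup\{P\}$ contains the marked pair. If $z=b+\wt(I)$ satisfies $a\le z<b$, then $z\notin F$.
\item Suppose $I$ contains $P$ and the marked pair, and omits a plain pair. If $z=\wt(I)$ satisfies $0<z\le y+\wt(P)$, then $z\notin F$.
\end{enumerate}
\end{lemma}
\begin{proof}
We find partitions $A_s=S\cup S'$ and $B_s=T\cup T'$, with $S,S'\ne\emptyset$ and $v_s\in T$, such that
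\[S\cup\{z\}\preceq T\qquad\text{and}\qquad S'\preceq T'\cup\{z\}.\]
This suffices. Indeed, suppose $z=v_{s'}$, and let the steps after time $s'$ use $S''$ and $T''$. By \eqref{eqn:segment}, $S\cup S''\preceq(T\setminus\{v_s\})\cup T''$. Together with $S'\preceq T'\cup\{z\}$, this splits the state at time $s'$, contrary to Lemma~\ref{lem:distinct}(1).

For (1), apply \eqref{eqn:balanced} to $I\cup\{(z,b)\}$, and to the pairs outside $I\cup\{P\}$ together with $(a,z)$.

For (2), let $S$ be the first coordinates of $I$, and let $T$ be the second coordinates together with one zero. To get $S'\preceq T'\cup\{z\}$, replace a plain pair outside $I$ by $(y,z)$ and apply \eqref{eqn:balanced}. If $z\le y$, then $S\cup\{z\}\preceq T$ follows from $I\cup\{(z,0)\}$. If $z>y$, it follows from $\{a,z\}\preceq\{y,a+z-y\}$ and the collection obtained from $I$ by replacing $P$ with $(y,0)$ and $(a+z-y,b)$.
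\end{proof}

\subsection{Three estimates}

\begin{lemma}\label{lem:short}
$E\le k$.
\end{lemma}
\begin{proof}
Otherwise take a tour whose low pairs begin short, plain, short, plain, and so on, $k+1$ times. For each of these short pairs, let $I$ be the prefix just before it. Let $I'$ be $I$ together with the next plain pair. By Lemma~\ref{lem:offF}(2), $\wt(I')\notin F$.

Every prefix is either strictly nested with $I'$, or consists of $I$, the short pair and some high pairs. In the latter case its weight exceeds $\wt(I)-y=\wt(I')$. So $\wt(I')$ is a hole. The $k+1$ sets $I'$ are nested, so these holes are distinct, a contradiction.
\end{proof}

\begin{lemma}\label{lem:long}
Let $Q$ be a pair of weight $\theta$ that is neither marked nor plain. Then every high pair $P\ne Q$ satisfies
\[\wt(P)<\max(\theta,y)+(k+1)y.\]
\end{lemma}
\begin{proof}
Suppose not, and let $\delta=\wt(P)\ge(k+2)y$. If there is a short pair, we may assume that $Q$ is short. We construct a tour in which $P$ is followed by a block of at least $k+1$ plain pairs, and then by $Q$.

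Suppose $Q$ is short. Until $P$ is taken, use the short pairs other than $Q$ before any plain pair. When $P$ is taken, at least $k+2$ plain pairs remain. For either none has been used, or the remaining low pairs are $Q$ and plain pairs, of total weight at most $-\delta$. Now take $k+1$ plain pairs, followed by $Q$.

Suppose $Q$ is high, so that there are no short pairs. Then it is enough to put $Q$ directly after $P$ in the order of the high pairs. In this case $y\nmid\theta$, since otherwise $Q$ and some plain pairs would violate \eqref{eqn:minimal}. Of course $y\nmid\theta$ also when $Q$ is short.

Let $J$ be the prefix ending with $Q$. For $1\le t\le k+1$, let $J_t$ be $J$ with its last $t$ plain pairs removed. Then $0<\wt(J_t)\le y+\delta$. For short $Q$, this is because $\wt(J_t)$ is less than the weight of the prefix ending with $P$. For high $Q$, it is because $\wt(J)<y+\theta$. So $\wt(J_t)\notin F$ by Lemma~\ref{lem:offF}(2).

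The set $J_t$ is strictly nested with the prefixes not containing $P$, and with those containing $Q$. The weights of all other prefixes are congruent to $\wt(J_t)-\theta$ modulo $y$. Hence the numbers $\wt(J_t)$ are $k+1$ holes, a contradiction.
\end{proof}

\begin{lemma}\label{lem:classes}
Suppose $R\ge k(k+3)$. Then $i:=y-q-E$ is nonnegative. Moreover, if $P=(a,b)$ is a high pair, then $a\notin F$, and the elements of $F$ strictly between $a$ and $b$ lie in at most $i+1$ residue classes modulo $y$. If $P$ is marked, they lie in at most $i$ classes.
\end{lemma}
\begin{proof}
List the high pairs with $P$ last and, unless $P$ is marked, with the marked pair first. We insert the short pairs into this list so that
\begin{equation}\label{eqn:blocks}
\text{every consecutive block has weight $>-y$, and every initial block has weight $\ge0$.}
\end{equation}
There is nothing to do if $E=0$. Otherwise all high pairs have weight less than $(k+2)y$, by Lemma~\ref{lem:long}. Cut the pairs before $P$ into consecutive groups, closing a group as soon as its weight reaches $y$. If fewer than $E$ groups were closed, the total weight of the high pairs would be less than
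\[(E-1)(k+3)y+y+(k+2)y=E(k+3)y\le Ry,\]
by Lemma~\ref{lem:short}. This is impossible. So we may insert one short pair after each of the first $E$ groups, which gives \eqref{eqn:blocks}.

The list has $q+E$ proper initial blocks, counting the empty one. Suppose two of them have congruent weights modulo $y$. The block $Z$ between them and the rest of the list both have weight divisible by $y$. By \eqref{eqn:blocks} both weights are nonnegative, and their sum is $Ry$. Then $Z$ together with $\wt(Z)/y$ plain pairs violates \eqref{eqn:minimal}. So these $q+E$ weights are pairwise incongruent, and $i\ge0$.

Let $I_0$ be a proper initial block, nonempty if $P$ is unmarked. Let $I_1$ be the block between $I_0$ and $P$. Suppose $a\le z<b$ and $z\equiv b+\wt(I_0)\pmod y$. Write $z=b+\wt(I_0)-ty$. Then $t\ge0$. Also $(R-t)y=\wt(I_1)+z-a>-y$, so $t\le R$. Lemma~\ref{lem:offF}(1), applied to $I_0$ together with $t$ plain pairs, gives $z\notin F$. This excludes $q+E-1$ classes, or $q+E$ classes if $P$ is marked. The choice $I_1=\emptyset$ excludes $z=a$.
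\end{proof}

\section{Proof of the Exact Width Bound (Theorem~\ref{thm:main})}\label{sec:6}

We keep the notation of Section~\ref{sec:4}. By Proposition~\ref{prop:first}, $m>y$.

\subsection{Finding a ledger}

\begin{lemma}\label{lem:mprime}
$m'\ge k+1$.
\end{lemma}
\begin{proof}
If $\tau_0=0$, then $m'=m\ge3k$. Otherwise let $(a,\beta)$ be the last down-step among the first $\tau_0$ steps of the descending walk. Thus $\beta>0$. Replace this step by $(a,0)$. The subsequent up-steps remain steps. So we get a \emph{modified walk} with $\tau_0$ steps, which ends at $z=v-\beta>0$ and leaves $\beta$ unused. We observe that
\begin{equation}\label{eqn:nosum}
\Sigma S\ne z+\Sigma T\quad\text{for all $S\subseteq A'$ and $T\subseteq U$.}
\end{equation}
For otherwise $\Sigma(A'\setminus S)=\beta+\Sigma(U\setminus T)$ as well, and Lemma~\ref{lem:auto} splits the last state of the modified walk.

\begin{claim}
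$\beta\le ky$.
\end{claim}
\begin{proof}
Using Lemma~\ref{lem:exchange}(2), rearrange the descending walk after time $\tau_0$ so that it next uses $k$ copies of $y$. Suppose $\beta>ky$. We show that $\beta-ty$ is a hole for $0\le t\le k$, which is a contradiction.

The values up to time $\tau_0$ exceed $\beta$, by Lemma~\ref{lem:descending}. A later value has the form $v+\Sigma T-\Sigma S$, where $S\subseteq A'$ and $T\subseteq U$ have been used since time $\tau_0$. If it equals $\beta-ty$, then $\Sigma S=z+\Sigma T+ty$. Now $S$ either contains $y^k$ or consists of copies of $y$, so it contains $y^t$. Removing $y^t$ from $S$ contradicts \eqref{eqn:nosum}.
\end{proof}

Continue the modified walk. First use $a_1,\ldots,a_e$, and then use copies of $y$ for as long as the value is at most $y$. Use a zero if the value exceeds the chosen element $a$, and an element of $U$ otherwise.

These steps exist. The value never equals $a$, by \eqref{eqn:nosum}. At least $M-|U|\ge k+2$ copies of $y$ always remain. The value and the unused part of $U$ together sum to the unused part of $A'$ minus $\beta$, and this exceeds $a$ by the Claim. So an element of $U$ is available whenever it is needed.

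Now only copies of $y$ remain in $A$, and we have a ledger. It has at least $p-k-1\ge k+2$ plain pairs, the unmarked pair $Q=(y,\beta)$ of weight at most $(k-1)y$, and at most $m'$ further high pairs. By Lemma~\ref{lem:long}, each of the latter has weight less than $(2k+1)y$. Since the total weight is $0$,
\[p-k-1<k-1+m'(2k+1).\]
If $m'\le k$, this gives $p<2k^2+3k$, contrary to Lemma~\ref{lem:arith}.
\end{proof}

\begin{lemma}\label{lem:ledger}
Some initial segment of the descending walk carries a ledger with the following properties.
\begin{enumerate}
\item $R\ge\max(p-k,\,p-E)$ and $k+1\le q\le y-E$.
\item There is an integer $\beta>y$, smaller than every element of $F$, such that each high pair $(a,b)$ is either \emph{left} $(b\le\beta)$ or \emph{right} $(a>\beta)$.
\item The marked pair is right, and there is at least one left pair.
\end{enumerate}
\end{lemma}
\begin{proof}
Along the descending walk, put
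\[D_s(t)=\#\{b\in B_s:b>t\}-\#\{a\in A_s:a>t\}.\]
A step $(a,b)$ from $w$ to $w'$ leaves $D_s(t)$ unchanged if $t<\min(w,b)$. It increases $D_s(t)$ by at most $1$, and it increases it only if
\begin{equation}\label{eqn:increase}
\min(w,b)\le t<\min(a,w').
\end{equation}

Let $\tau_1\le\tau_0$ be the number of steps made before the walk first uses an element of $B$ smaller than $y$. Up to time $\tau_1$, all values and all used elements of $B$ exceed $y$. At time $\tau_1$, each element of $B_{\tau_1}$ is either smaller than $y$ or larger than $\max A_{\tau_1}$. At least $m'\ge k+1$ are of the second kind.

Apply Lemma~\ref{lem:exchange}(2) to the elements of $A_{\tau_1}$ that are at least $y$. More than $k$ of them equal $y$, so at most $k$ exceed $y$. Therefore $D_{\tau_1}(t)\ge0$ for all $t\ge y$, and $D_s(y)=D_{\tau_1}(y)\ge1$ for all $s\le\tau_1$.

Let $\tau\le\tau_1$ be the first time at which $D_\tau(t)\ge0$ for all $t\ge y$. Match the elements $a>y$ of $A_\tau$ with the largest elements of $B_\tau$, both in decreasing order. Then $A_\tau$ and $B_\tau$ need only be disjoint for these to be high pairs, and they are disjoint by Lemma~\ref{lem:distinct}. The elements $a<y$ of $A_\tau$ all lie in $A'$, so there are at most $k$ of them. Match them with zeros. Match every remaining element of $B_\tau$ with a copy of $y$.

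This is a ledger with $R\ge\max(p-k,p-E)$ and $q\ge m'\ge k+1$. Since $p-k\ge k(k+3)$, Lemma~\ref{lem:classes} gives $q+E\le y$. This proves (1).

If $\tau=0$, each nonzero element of $B$ lies in a high or short pair, so $m\le q+E\le y$. Hence $\tau>0$. Let step $\tau$ be $(a,b)$, leading from $w$ to $w'=v_\tau$. Let $\beta>y$ be the element used in the latest down-step among steps $1,\ldots,\tau$. By Lemma~\ref{lem:descending}, $\beta<\min F$.

By the minimality of $\tau$, there is $t\ge y$ with $D_{\tau-1}(t)<0\le D_\tau(t)$. So $D_\tau(t)=0$ and \eqref{eqn:increase} holds, giving $\beta\le t<\min(a,v_\tau)$. Because $D_\tau(t)=0$, the elements of $B_\tau$ above $t$ are matched with elements of $A_\tau$ above $t$. These pairs are right, and they include the marked pair. In every other high pair the second coordinate is an unused element that is at most $t<a$. It is therefore at most $\beta$, by Lemma~\ref{lem:descending}. Finally, $D_\tau(y)\ge1$ provides a high pair with first coordinate $y$, which must be left.
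\end{proof}

\subsection{Counting holes}
Fix this ledger. Let $q_L\ge1$ and $q_R\ge1$ be the numbers of left and right pairs. Put
\[X=\beta-y,\qquad i=y-q-E\ge0.\]
Left pairs have weight at most $X$. Let $P=(a,b)$ be a right pair of the largest weight $\delta$. Since the total weight is $0$,
\begin{equation}\label{eqn:sum}
yR\le q_LX+q_R\delta.
\end{equation}

Let $\sigma$ be the number of integers strictly between $a$ and $b$ that are not in $F$. The ledger has $R+E+q$ pairs, so $[1,L]\setminus F$ has exactly $k+R+E+q-1$ elements. These include $1,\ldots,\beta$, the integer $a$ (Lemma~\ref{lem:classes}), and the $\sigma$ integers just mentioned. Hence
\begin{equation}\label{eqn:count}
k\ge X-R+2+i+\sigma.
\end{equation}
Lemma~\ref{lem:classes} also gives $\sigma\ge\delta-1-(i+1)\lceil(\delta-1)/y\rceil$. Using $\lceil(\delta-1)/y\rceil\le1+(\delta-2)/y$, we get
\begin{equation}\label{eqn:sigma}
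y(i+\sigma)\ge(\delta-2)(q+E-1).
\end{equation}

\begin{claim}\label{claim:delta}
$\delta\le X$.
\end{claim}
\begin{proof}
Suppose $\delta>X$. Combining \eqref{eqn:sum}, \eqref{eqn:count} and \eqref{eqn:sigma} gives
\[yk\ge(y-q_L)X+(q_L+E-1)\delta+2(i+1)>(y-1)X.\]
As $y\ge k+1$, this forces $X\le k<y$. Lemma~\ref{lem:long}, with $Q$ a left pair, now gives $\delta<(k+2)y$.

Take a tour in which the right pairs precede the left pairs, and all plain pairs but the last precede the short pairs. Those $R-1$ plain pairs occur in consecutive blocks, each directly after a high pair.

A block after a right pair has at most $k+2$ terms. There are at most $k$ such blocks, by Lemma~\ref{lem:exchange}(1). Indeed, the step contributed by the right pair is exchangeable with the following step $(y,0)$, and the first coordinate of a right pair exceeds $y$. The steps in the blocks after left pairs start from distinct values strictly between $y$ and $y+X$. So there are at most $X-1$ of them.

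Thus $R\le k(k+2)+X\le k^2+3k$. But $R\ge p-k>k^2+3k$, a contradiction.
\end{proof}

By \eqref{eqn:sum} and Claim~\ref{claim:delta} we have $yR\le qX$, so $X\ge R$. Since $q_L\le y-1$, two cases remain.

\medskip
\noindent{\sf Case 1:} ($q_L=y-1$) Here $q_R=1$, $E=i=0$ and $R=p$. The pair $P$ is marked, so $\sigma=\delta-1$ by Lemma~\ref{lem:classes}. Then \eqref{eqn:count} reads
\[k\ge X-p+\delta+1.\]
In particular $\delta<k<y$.

By \eqref{eqn:minimal}, no nonempty proper set of high pairs has weight divisible by $y$. So in any ordering of the $y$ high pairs, the $y$ proper initial sums of the weights exhaust the residues modulo $y$. Interchanging two adjacent pairs affects only one of these sums, which therefore keeps its residue. Hence all the weights are congruent to $\delta$, and $\gcd(\delta,y)=1$.

Let $x\le X$ be the largest weight, and put $N=x+y$. Then $N$ is coprime to $y$, and $N=jy+h$ with $h=\delta$ and $j=1+(x-\delta)/y$. From $yp\le(y-1)x+\delta$ we get $p\le x-j+1$. With $l=m-y+1$ we have $N+l=x+m+1$. Thus
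\[n=p+m\le N-j+l,\qquad L=p+m+k\ge m+x+\delta+1=N+h+l.\]
Since $2\le y<m$, \eqref{II} gives $n\le W(L,m)$, a contradiction.

\medskip
\noindent{\sf Case 2:} ($q_L\le y-2$) Since $q_R\le y-q_L$, inequality \eqref{eqn:sum} gives
\[y(X-R)\ge(y-q_L)(X-\delta)\ge2(X-\delta).\]
By \eqref{eqn:count} we have $k\ge2$, so $q\ge3$. Hence $y(i+\sigma)\ge2(\delta-2)$; this follows from \eqref{eqn:sigma} when $\delta\ge2$, and it is trivial when $\delta=1$. Substituting into \eqref{eqn:count} gives $y(k-2)\ge2(X-2)$. As $k\le2d$ by Lemma~\ref{lem:arith},
\begin{equation}\label{eqn:last}
X\le(d-1)y+2.
\end{equation}

If $d=1$, then \eqref{eqn:last} contradicts $X\ge R\ge p-k\ge5$. If $d\ge2$, then $p\ge(d-1)m+2>y$, and
\[(y-E)X\ge qX\ge yR\ge y(p-E)\ge(y-E)p.\]
So $X\ge p\ge(d-1)m+2$. Since $m>y$, this again contradicts \eqref{eqn:last}.

\medskip
\noindent\emph{Conclusion of the proof of Theorem~\ref{thm:main}:} Both cases are impossible, so every Hilbert basis element with $n\ge2$ satisfies $n\le W(r,m)$. For $n=m=1$, take $N=y=1$ in \eqref{I}. The converse is Proposition~\ref{prop:attained}.\qed

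\appendix
\section{The parameters of a counterexample}\label{sec:A}

Here we prove Lemma~\ref{lem:arith}. Recall that $n=p+m$, $L=n+k$ and $n>W(L,m)$. Taking $y=m$ in \eqref{I} shows that
\begin{equation}\label{eqn:run}
\text{none of $p,p+1,\ldots,p+k$ is coprime to $m$.}
\end{equation}
If $k=0$, then Theorem~\ref{thm:old} gives $\lambda=(n^m)$ and $\mu=(m^n)$. This pair is $\gcd(n,m)$ times an element of the semigroup, so $\gcd(n,m)=1$, contrary to \eqref{eqn:run}. Thus $k\ge1$. Then \eqref{eqn:run} also gives $m,p\ge2$.

\medskip
\noindent\emph{The bound $k\le2d$.} Let $y=\lceil(p-1)/d\rceil+1$, so that $2\le y\le m+1$. Let $N=(d+1)y+1$. Then $j=d+1$ and $h=1$, and
\[N-j+l=d(y-1)+1+m\in[n,n+d-1],\qquad N+h+l\le n+2d+1.\]
Suppose $k\ge2d+1$. If $y<m$, then \eqref{II} gives $n\le W(L,m)$. If $y\in\{m,m+1\}$, then \eqref{I} does so, because $l\ge0$ and $N-j+l\le N-(y-m)j$. Hence $k\le2d$. Note also that $p\ge(d-1)m+2$.

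\medskip
\noindent\emph{The bound on $m$.} Let $\omega$ be the number of distinct prime factors of $m$. H.-J.~Kanold \cite{Kanold} proved that any $2^\omega$ consecutive integers include one coprime to $m$. So \eqref{eqn:run} gives $k+2\le2^\omega$. Thus $\omega\ge2$ and $m\ge6$. If $k\ge3$, then $\omega\ge3$ and $m\ge30$.

If $k\ge5$, then $\omega\ge4$, because three primes cannot cover six consecutive integers. Indeed, the three odd ones are pairwise coprime, so a cover using $2$ needs four primes. An odd prime divides at most two of the six, and only $3$ and $5$ can divide two. Therefore $k\ge5$ implies $m\ge13\cdot2^\omega>13k$. In all cases $m\ge\max(6,3k)$.

\medskip
\noindent\emph{The bound on $p$.} Suppose $p<m$. Taking $(N,y)=(n+1,m+1)$ in \eqref{I} shows that $\gcd(p,m+1)>1$. As $\gcd(p,m)>1$ too, $p$ is not a prime power. Together with $m\ge6$, this proves $p\ge6$ in all cases. It remains to prove $p\ge2k^2+3k$ for $k\ge2$.

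Let $k=2$. If $p<m$, then the choice $(N,y)=(n+2,m+1)$ shows in the same way that $p+1$ is not a prime power. Hence $p\ge14$. If $m\le p\le13$, then $m\in\{6,10,12\}$, and \eqref{eqn:run} leaves only $(p,m)=(8,6)$. This is excluded by $(N,y)=(16,7)$ in \eqref{I}.

Let $k\in\{3,4\}$. Then $d\ge2$, so $p\ge m+2\ge32$. This suffices for $k=3$. For $k=4$ we need $p\ge44$. Otherwise $m=30$, and \eqref{eqn:run} forces $p=32$. This is excluded by $(N,y)=(64,31)$ in \eqref{I}.

Finally, if $k\ge5$, then $p>(d-1)m\ge(k/2-1)\cdot13k\ge2k^2+3k$.\qed

\end{document}
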